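\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calE{\mathcal{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\calZ{\mathcal{Z}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\CT{\operatorname{CT}}
\newcommand\vol{\operatorname{vol}}

\begin{document}
\title{Bernstein components via a Frobenius congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group. By results of Dat and of Braverman and
Kazhdan, the elements of the Bernstein center of $G$ which are supported on
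compact elements are exactly those which act by a scalar on each Bernstein
component. We deduce both inclusions from one elementary congruence for
convolution powers. One of them then takes a few lines. The other comes down to
comparing the leading terms of Laurent polynomials in the Plancherel formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation and components}
Let $G$ be the group of $F$-points of a connected reductive group over a
non-archimedean local field $F$ of any characteristic. An element of $G$ is
\emph{compact} if it lies in a compact subgroup. Fix a Haar measure, and let
$\calH$ be the convolution algebra of locally constant compactly supported
complex functions on $G$. For $h\in\calH$ we write $h^n$ for the $n$-th
convolution power. For an open compact subgroup $K$ we put
$e_K=\vol(K)^{-1}1_K$.

The set $\Irr(G)$ of irreducible smooth representations is partitioned into
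Bernstein components. Each component $\Omega$ comes from a Levi subgroup $M$ and
an irreducible unitary cuspidal representation $\sigma$ of $M$, in the following
way. Let $\Lambda$ be the quotient of $M$ by the subgroup generated by its
compact elements. It is a lattice, and
$X=\operatorname{Hom}(\Lambda,\CC^\times)$ is the torus of unramified characters
of $M$. Then $\Omega$ consists of the irreducible subquotients of the normalized
induced representations $i_M^G(\sigma\otimes\chi)$, $\chi\in X$.

The regular functions on $X$ are the Laurent polynomials
$u=\sum_{\lambda\in\Lambda}u_\lambda e^\lambda$, and we put $\CT(u)=u_0$. Let
$\Gamma$ be the finite group of all transformations
$\chi\mapsto\chi_0\cdot w\chi$ of $X$, where $w\in N_G(M)/M$ and $\chi_0\in X$
satisfy $w\sigma\simeq\sigma\otimes\chi_0$. Its action on $\CC[\Lambda]$
preserves $\CT$. We put $A_\Omega=\CC[\Lambda]^\Gamma$.

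\subsection{The center and compact elements}\label{SS:center}
The Bernstein center $\calZ(G)$ is the algebra of conjugation-invariant
distributions $\Phi$ with $\Phi\star\calH\subset\calH$. Its elements commute with
$\calH$, and its unit is the delta distribution $\delta$ at $1$. We use the
following basic facts from \cite{BD}. An element $\Phi$ acts on
$i_M^G(\sigma\otimes\chi)$ by a scalar $f_\Omega(\Phi)(\chi)$, and the maps
$f_\Omega$ together give an isomorphism
$$
\calZ(G)\simeq\prod_\Omega A_\Omega .
$$
If $\calE_\Omega$ denotes the unit of the factor $A_\Omega$, then each
$h\in\calH$ equals $\sum_\Omega\calE_\Omega\star h$, and only finitely many terms
of this sum are non-zero.

Write $\calZ_{comp}(G)$ for the space of those $\Phi\in\calZ(G)$ whose support
consists of compact elements, and $\calZ_{lc}(G)$ for the algebra of those $\Phi$
for which every $f_\Omega(\Phi)$ is a constant. Our purpose is to give a short
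proof of the main result of \cite{BK}.

\begin{Thm}[Dat, Braverman--Kazhdan]\label{T:main}
$\calZ_{comp}(G)=\calZ_{lc}(G)$.
\end{Thm}

\begin{Cor}\label{C:mult}
The space $\calZ_{comp}(G)$ is closed under convolution.
\end{Cor}

\subsection{A congruence}
For $\Phi\in\calZ(G)$ and $h\in\calH$ put
$$
\tau_\Phi(h)=(\Phi\star h)(1).
$$
This is the value of $\Phi$ on the function $g\mapsto h(g^{-1})$. So $\Phi$ lies
in $\calZ_{comp}(G)$ if and only if the distribution $\tau_\Phi$ is supported on
compact elements. Since $\Phi$ is invariant, we have
$\tau_\Phi(h\star h')=\tau_\Phi(h'\star h)$.

Both halves of Theorem~\ref{T:main} will follow from an analogue of Fermat's
little theorem. Here and below $q$ is an arbitrary prime power, unrelated to the
residue field of $F$, and rings and their homomorphisms are unital.

\begin{Prop}\label{P:frob}
Let $\Phi\in\calZ_{comp}(G)$ and $h\in\calH$. There is a finitely generated
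subring $R\subset\CC$, containing $\tau_\Phi(h^n)$ for all $n\geq1$, such that
$\tau_\Phi(h^q)$ and $\tau_\Phi(h)$ have the same image under every homomorphism
from $R$ to a finite field $\FF_q$.
\end{Prop}

Clearly $R$ may be replaced by any larger finitely generated subring of $\CC$.
Every such ring has homomorphisms to $\FF_q$ for arbitrarily large $q$: its
quotient by a maximal ideal is a finite field by the Nullstellensatz, and we may
pass to extensions of that field.

\subsection{Relation to earlier work}
The inclusion $\calZ_{lc}(G)\subset\calZ_{comp}(G)$ is due to Dat
\cite[Section 2]{Dat}, whose proof is based on Clozel's formula in the cocenter
of $\calH$. A second proof, given by Bezrukavnikov in the appendix to \cite{BK},
uses the abstract Selberg principle \cite{BlBr}, second adjointness and
Casselman's character formula. For the opposite inclusion, Braverman and Kazhdan
first establish Corollary~\ref{C:mult}, by Clozel's formula and induction on Levi
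subgroups. They then combine it with Dat's theorem, a finiteness theorem from
\cite{BDK} and the Plancherel formula.

Of these tools we keep only the Plancherel formula, and only for the inclusion
$\calZ_{comp}(G)\subset\calZ_{lc}(G)$. We do need one classical fact about it
which is not used in \cite{BK}, namely the form of the density attached to a
cuspidal representation. It is recalled in Section~\ref{SS:planch}.

The idea of applying Frobenius to traces is borrowed from the work of Zalesskii,
Formanek and Bass on idempotents in group rings of discrete groups
\cite{Zal,For,Bass}. For idempotents in Hecke algebras with modular coefficients
see \cite{CH,He}. Lemma~\ref{L:escape} is a weak form of the identity
$(KgK)^n=Kg^nK$, for suitable $K$, which is used in \cite{Del,Cas}. The fact that
congruences of our type bound the Newton polytope of a rational function appears
in \cite{BHS}. Central elements which clear the denominators of Plancherel
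densities are also used, for a different problem, in \cite{BK2}.

\section{Proof of Proposition~\ref{P:frob}}

\subsection{Escaping sets}
Call a subset $V\subset G$ \emph{escaping} if each compact subset of $G$ meets
$V^n=V\cdots V$ for only finitely many $n\geq 1$. In that case no $V^n$ contains
a compact element, because $x\in V^n$ implies $x^k\in V^{nk}$ for all $k\geq 1$.

\begin{Lem}\label{L:escape}
Let $g\in G$. If $g$ is compact, it lies in an open compact subgroup. Otherwise
it has an escaping open compact neighbourhood.
\end{Lem}

\begin{proof}
Realize $G$ as a closed subgroup of $SL_d(F)$, and let $r$ be the largest
absolute value of an eigenvalue of $g$. Choose a basis of $\overline F^{\,d}$ in
which $g$ is triangular, and rescale it so that all entries of $g$ have absolute
value at most $r$. Let $\|x\|$ be the largest absolute value of an entry of $x$
in this basis. This is a submultiplicative ultrametric norm on $M_d(F)$, and
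$\|g^n\|=r^n$ for $n\geq1$.

If $r\leq1$, then $g$ lies in the open compact subgroup
$\{x\in G:\|x\|\leq1\}$. If $r>1$, put $V=\{x\in G:\|x-g\|<r\}$. Expanding a
product of $n$ elements of $V$, we see that every $x\in V^n$ satisfies
$\|x-g^n\|<r^n$, and hence $\|x\|=r^n$. So $V$ is escaping and $g$ is not
compact.
\end{proof}

\subsection{The ring $R$}
Let $\Phi$ and $h$ be as in Proposition~\ref{P:frob}. Cover the support of $h$ by
finitely many of the open compact sets given by Lemma~\ref{L:escape}, and refine
the cover to a partition. This lets us write $h=\sum_{i=1}^k c_ih_i$ with
$c_i\in\CC$, where each $h_i\in\calH$ is of one of two kinds:

\smallskip
a) $h_i$ is supported in an escaping set. Then the support of $h_i^n$ contains no
compact element, so $\tau_\Phi(h_i^n)=0$ for all $n\geq1$.

b) $h_i=\vol(J)^{-1}1_{gJ}$, where $J$ is an open normal subgroup of an open
compact subgroup containing $g$. Then $h_i^n=\vol(J)^{-1}1_{g^nJ}$ is periodic
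in $n$.

\smallskip
\noindent
If $N\geq1$ is a common multiple of the periods in b), then for every $i$ and
$n\geq 1$
\begin{equation}\label{E:period}
\tau_\Phi(h_i^n)=\tau_\Phi(h_i)\qquad\text{whenever } n\equiv1\pmod N .
\end{equation}

Choose an open compact subgroup $K$ such that all the $h_i$ are
$K$-bi-invariant. Let $R$ be the ring generated by the $c_i$, by $\vol(K)$, by
the finitely many values of the functions $h_i$ and $\Phi\star e_K$, by $1/N$ and
by $\zeta=\exp(2\pi\sqrt{-1}/N)$. The $R$-valued $K$-bi-invariant elements $x$ of
$\calH$ are closed under convolution, and for each of them
$\tau_\Phi(x)=((\Phi\star e_K)\star x)(1)$ lies in $R$. In particular
$\tau_\Phi(h^n)\in R$.

\subsection{End of the proof}
Fix a homomorphism $R\to\FF_q$. Since $\prod_{0<j<N}(1-\zeta^j)=N$ is a unit of
$R$, the image of $\zeta$ has order exactly $N$. Hence $q\equiv1\pmod N$. Now
expand
$$
\tau_\Phi(h^q)=\sum_{(i_1,\dots,i_q)}c_{i_1}\cdots c_{i_q}\,
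\tau_\Phi(h_{i_1}\star\cdots\star h_{i_q}).
$$
Each summand lies in $R$ and is unchanged when $\ZZ/q\ZZ$ rotates the indices.
The orbit of a non-constant sequence has size divisible by the characteristic of
$\FF_q$, so only the constant sequences survive in $\FF_q$. Using
\eqref{E:period} and the identity $c^q=c$ in $\FF_q$, we obtain in that field
$$
\tau_\Phi(h^q)=\sum_i c_i^q\,\tau_\Phi(h_i^q)=\sum_i c_i\,\tau_\Phi(h_i)
=\tau_\Phi(h).
$$
This proves Proposition~\ref{P:frob}.\qed

\section{Proof of Theorem~\ref{T:main}}

\subsection{The inclusion $\calZ_{lc}(G)\subset\calZ_{comp}(G)$}
Let $\Phi\in\calZ_{lc}(G)$. By Lemma~\ref{L:escape} it is enough to show that
$(\Phi\star h)(1)=0$ when $h\in\calH$ is supported in an escaping set $V$. By
Section~\ref{SS:center}, $\Phi\star h$ is a finite linear combination of the
functions $x=\calE_\Omega\star h$, so we need only prove that $x(1)=0$.

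Choose $K$ with $e_K\star h=h$. As $\calE_\Omega$ is a central idempotent,
$$
x^n=(\calE_\Omega\star e_K)\star h^n .
$$
The first factor has a fixed compact support and the second is supported in
$V^n$. Hence $x^n(1)=0$ for all large $n$. Suppose that $x(1)\neq0$. Apply
Proposition~\ref{P:frob} to $\delta\in\calZ_{comp}(G)$ and to $x$, adjoin
$x(1)^{-1}$ to $R$, and take a homomorphism $R\to\FF_q$ with $q$ large. Then the
unit $x(1)$ has the same image as $x^q(1)=0$, which is absurd.

\subsection{Leading terms}
For the opposite inclusion we fix a component $\Omega$, with its data
$M,\sigma,\Lambda,X,\Gamma$. For $u\in A_\Omega$ let $\Psi_u\in\calZ(G)$ be the
element which equals $u$ on $\Omega$ and $0$ on all other components.

By an \emph{order} on $\Lambda$ we mean a translation-invariant total order, for
example a lexicographic one. Given an order, let $\deg u\in\Lambda$ be the largest
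exponent occurring in a non-zero $u\in\CC[\Lambda]$. Then
$\deg(uu')=\deg u+\deg u'$. The next lemma is all that we need from the
Plancherel formula. We derive it in Section~\ref{SS:lemma}.

\begin{Lem}\label{L:ct}
There are an open compact subgroup $K$ and non-zero $y,m\in A_\Omega$ such that
$\deg m=\deg y$ for every order on $\Lambda$, and
$$
(\Psi_{yu}\star e_K)(1)=\CT(mu)\qquad\text{for all }u\in A_\Omega .
$$
\end{Lem}

\subsection{The inclusion $\calZ_{comp}(G)\subset\calZ_{lc}(G)$}
Let $\Phi\in\calZ_{comp}(G)$, and suppose that $f=f_\Omega(\Phi)$ is not
constant. Choose an order on $\Lambda$. After reversing it if necessary, we have
$\deg f>0$. Put
$$
\beta=\deg f+\deg y,\qquad
s_n=\sum_{\gamma\in\Gamma}\gamma(e^{-\beta})^n\in A_\Omega,\qquad
h=\Psi_{ys_1}\star e_K .
$$
Then $\Phi\star h^n=\Psi_{fy^ns_1^n}\star e_K$, so Lemma~\ref{L:ct} gives
\begin{equation}\label{E:moments}
\tau_\Phi(h^n)=\CT(p_ns_1^n),\qquad\text{where } p_n=fmy^{n-1}.
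\end{equation}
As $p_n$ and $\CT$ are $\Gamma$-invariant, $\CT(p_ns_n)$ is $|\Gamma|$ times the
coefficient of $e^{n\beta}$ in $p_n$. But $\deg p_n=n\beta-(n-1)\deg f$.
Therefore
\begin{equation}\label{E:lead}
\tau_\Phi(h)=\CT(p_1s_1)\neq0,\qquad\text{while}\qquad
\CT(p_ns_n)=0\ \text{ for } n\geq2 .
\end{equation}

Take $R$ as in Proposition~\ref{P:frob}. Adjoin to it $\tau_\Phi(h)^{-1}$ and the
coefficients of $f$, $m$, $y$ and of all the $\gamma(e^{-\beta})$, and choose a
homomorphism $R\to\FF_q$. In $\FF_q[\Lambda]$ we have $s_1^q=s_q$. So by
\eqref{E:moments} and \eqref{E:lead} the image of $\tau_\Phi(h^q)$ is zero,
whereas the image of the unit $\tau_\Phi(h)$ is not. This contradicts
Proposition~\ref{P:frob}. Only Lemma~\ref{L:ct} remains to be proved.

\subsection{The Plancherel formula}\label{SS:planch}
We recall two standard results.

\smallskip
1) (Harish-Chandra; see \cite[Th\'eor\`emes VIII.1.1 and VIII.1.2]{Wal}.) For
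$x\in\calH$,
\begin{equation}\label{E:planch}
x(1)=\sum_{(L,\rho)}c_{L,\rho}\int
\Tr\bigl(x,\,i_L^G(\rho\otimes\psi)\bigr)\,\mu(\rho\otimes\psi)\,d\psi .
\end{equation}
Here $L$ is a Levi subgroup and $\rho$ is a discrete series representation of
$L$, the pairs being taken up to conjugation and unitary unramified twist. The
integral is over the compact torus of unitary unramified characters of $L$, with
total mass $1$. The constants $c_{L,\rho}$ are positive, and $\mu$ is
Harish-Chandra's function. For a given open compact subgroup $K$, only finitely
many pairs have $i_L^G(\rho)^K\neq0$.

\smallskip
2) The function $\mu_\sigma(\chi)=\mu(\sigma\otimes\chi)$ on $X$ is rational and
$\Gamma$-invariant, and it is a finite product of rank one factors
\cite[Lemme V.2.1]{Wal}. As $\sigma$ is cuspidal, each factor is either a positive
constant or of the form
\begin{equation}\label{E:mu}
c\cdot\frac{(1-t)(1-t^{-1})}{(1-at)(1-at^{-1})}\cdot
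\frac{(1+t)(1+t^{-1})}{(1+bt)(1+bt^{-1})},
\end{equation}
where $a,b,c>0$ and $t$ is a non-zero multiple of some $e^\lambda$ with
$\lambda\neq0$. This formula is due to Silberger \cite[\S1]{Sil}; see also
\cite[Proposition 1.6]{Hei} and the summary in \cite[\S1]{Sol}.

\subsection{Proof of Lemma~\ref{L:ct}}\label{SS:lemma}
Choose $K$ so that $D=\dim i_M^G(\sigma\otimes\chi)^K$, which does not depend on
$\chi$, is positive. Apply \eqref{E:planch} to $x=\Psi_v\star e_K$ with
$v\in A_\Omega$. A pair $(L,\rho)$ can contribute only if $i_L^G(\rho)^K\neq0$
and the constituents of $i_L^G(\rho)$ lie in $\Omega$. There are finitely many
such pairs. After conjugation, each has $L\supset M$, with $\rho$ a subquotient of
$i_M^L(\sigma\otimes\chi_\rho)$ for some $\chi_\rho\in X$. Then $\Psi_v$ acts on
$i_L^G(\rho\otimes\psi)$ by the scalar $v(\chi_\rho\cdot\psi|_M)$.

If $L=M$, then $\chi_\rho$ is unitary, so the pair is equivalent to $(M,\sigma)$.
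If $L\neq M$, then the points $\chi_\rho\cdot\psi|_M$ lie in a translate of a
proper subtorus of $X$. Pick a non-zero Laurent polynomial which vanishes on these
finitely many translates and is divisible by a denominator of $\mu_\sigma$. Let
$y$ be the product of its images under $\Gamma$, and put
$m=c_{M,\sigma}D\,\mu_\sigma y$. Both are non-zero elements of $A_\Omega$. For
$v=yu$ only the pair $(M,\sigma)$ is left in \eqref{E:planch}, and we get
$$
(\Psi_{yu}\star e_K)(1)=\int m(\psi)u(\psi)\,d\psi=\CT(mu).
$$
Finally, for any order, the degree of $1-zt^{\pm1}$ does not depend on
$z\in\CC^\times$. So the numerator and the denominator of \eqref{E:mu} have the
same degree, and $\deg m=\deg y$. This proves Lemma~\ref{L:ct}, and with it
Theorem~\ref{T:main} and Corollary~\ref{C:mult}.\qed

\begin{Rem}
Let $P=MU$ be a parabolic subgroup. Section 2 of \cite{BK} uses the assertion that
the natural map $\calZ(G)\to\calZ(M)$ sends $\calZ_{comp}(G)$ to
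$\calZ_{comp}(M)$. This alone would give $\calZ_{comp}(G)\subset\calZ_{lc}(G)$,
so we should say why we have avoided it. The reason offered there is that the map
is essentially a direct image along $G\to G/U$, and that compactness of an element
of $P$ can be read off from its image in $M$. However, the direct image is
computed on preimages of open subsets of $G/U$, and these are not contained in
$P$. For $SL_2$, every non-empty such preimage contains elements of every trace,
and so contains compact elements. A further argument therefore seems to be needed
at this point. The assertion itself is true, as it follows from
Theorem~\ref{T:main} for $G$ and $M$.
\end{Rem}

\begin{thebibliography}{BDK}

\bibitem[Ba]{Bass}
H.~Bass, \emph{Euler characteristics and characters of discrete groups},
Invent. Math. \textbf{35} (1976), 155--196.

\bibitem[BD]{BD}
J.~Bernstein (r\'edig\'e par P.~Deligne), \emph{Le ``centre'' de Bernstein}, in
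Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris,
1984, 1--32.

\bibitem[BDK]{BDK}
J.~Bernstein, P.~Deligne and D.~Kazhdan, \emph{Trace Paley--Wiener theorem for
reductive $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 180--192.

\bibitem[BHS]{BHS}
F.~Beukers, M.~Houben and A.~Straub, \emph{Gauss congruences for rational
functions in several variables}, Acta Arith. \textbf{184} (2018), 341--362.

\bibitem[BB]{BlBr}
P.~Blanc and J.-L.~Brylinski, \emph{Cyclic homology and the Selberg principle},
J. Funct. Anal. \textbf{109} (1992), 289--330.

\bibitem[BK1]{BK}
A.~Braverman and D.~Kazhdan, with an appendix by R.~Bezrukavnikov,
\emph{Bernstein components via Bernstein center}, arXiv:1512.08637.

\bibitem[BK2]{BK2}
A.~Braverman and D.~Kazhdan, \emph{Invariant distributions and common
denominators in the Bernstein center}, arXiv:2611.22801.

\bibitem[Ca]{Cas}
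W.~Casselman, \emph{Characters and Jacquet modules}, Math. Ann. \textbf{230}
(1977), 101--105.

\bibitem[CH]{CH}
D.~Ciubotaru and X.~He, \emph{Cocenters of $p$-adic groups, III: Elliptic and
rigid cocenters}, arXiv:1703.00378.

\bibitem[Da]{Dat}
J.-F.~Dat, \emph{Quelques propri\'et\'es des idempotents centraux des groupes
$p$-adiques}, J. reine angew. Math. \textbf{554} (2003), 69--103.

\bibitem[De]{Del}
P.~Deligne, \emph{Le support du caract\`ere d'une repr\'esentation
supercuspidale}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976), 155--157.

\bibitem[Fo]{For}
E.~Formanek, \emph{Idempotents in Noetherian group rings}, Canad. J. Math.
\textbf{25} (1973), 366--369.

\bibitem[He]{He}
X.~He, \emph{Modular representations of reductive $p$-adic groups and the kernel
of the trace map}, arXiv:2611.16847.

\bibitem[Hei]{Hei}
V.~Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec
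param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques},
Selecta Math. (N.S.) \textbf{17} (2011), 713--756.

\bibitem[Si]{Sil}
A.~Silberger, \emph{Special representations of reductive $p$-adic groups are not
integrable}, Ann. of Math. \textbf{111} (1980), 571--587.

\bibitem[So]{Sol}
M.~Solleveld, \emph{Parameters of Hecke algebras for Bernstein components of
$p$-adic groups}, arXiv:2103.13113.

\bibitem[Wa]{Wal}
J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Za]{Zal}
A.~E.~Zalesskii, \emph{On a problem of Kaplansky}, Soviet Math. Dokl.
\textbf{13} (1972), 449--452.

\end{thebibliography}
\end{document}
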